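# A short proof of Ramm's error estimate for inverse scattering with noisy fixed-energy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramm (1992) gave a variational method that recovers the Fourier transform of a bounded, compactly supported potential from a fixed-energy scattering amplitude known up to an error δ. His main theorem bounds the reconstruction error by a constant times (ln|ln δ|)²/|ln δ|. We prove this theorem from two elementary estimates for the free Helmholtz equation, each used twice. The proof needs no complex geometrical optics solutions, no density or unique continuation theorem, and no Bessel asymptotics. The same estimates show that a linear least-squares variant of the method removes one factor ln|ln δ|.

## 1. The theorem

Fix $0<a<a_1<b$ and $K>0$. Throughout, $q$ is a real measurable function on $\mathbb R^3$ with $|q|\le K$ that vanishes outside the ball $B_a$. Put
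$$\Omega=B_b\setminus B_{a_1},\qquad \gamma=\ln(a_1/a),\qquad \tilde q(\lambda)=\int e^{-i\lambda\cdot x}q(x)\,dx .$$
All norms are $L^2$ norms, with a subscript giving the domain when needed. Unless stated otherwise, the symbols $C$ and $\lesssim$, and the words "large" and "small", refer to constants depending only on $a,a_1,b,K$.

Let $M=\{\theta\in\mathbb C^3:\theta\cdot\theta=1\}$, and for $\lambda\in\mathbb R^3$ let $M_\lambda=\{\theta\in M:\theta+\lambda\in M\}$. Write $e_\theta(x)=e^{i\theta\cdot x}$, $\kappa=|\operatorname{Im}\theta|$ and $\hat x=x/|x|$. On $M$ we have $\operatorname{Re}\theta\perp\operatorname{Im}\theta$ and $|\operatorname{Re}\theta|^2=1+\kappa^2$, so $|\theta|^2=1+2\kappa^2$.

**Scattering.** For compactly supported $g\in L^2$, define the outgoing wave and its far field by
$$Gg(x)=\int\frac{e^{i|x-y|}}{4\pi|x-y|}\,g(y)\,dy,\qquad Fg(\zeta)=\frac1{4\pi}\int e^{-i\zeta\cdot y}g(y)\,dy\quad(\zeta\in M).$$
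Then $Gg\in H^2_{\rm loc}$, $(\Delta+1)Gg=-g$, and $G$ is compact on $L^2(B_b)$ [12, Ch. 8]. For $\alpha\in S^2$, the scattering solution and amplitude are given by
$$u_\alpha=e_\alpha-G(qu_\alpha),\qquad A(\cdot,\alpha)=-F(qu_\alpha).$$
The data are any measurable function $A_\delta$ with $|A_\delta-A|\le\delta$ on $S^2\times S^2$. For $\nu\in L^2(S^2)$ put
$$H\nu=\int e_\alpha\,\nu(\alpha)\,d\alpha,\qquad U\nu=\int u_\alpha\,\nu(\alpha)\,d\alpha,\qquad A\nu=\int A(\cdot,\alpha)\,\nu(\alpha)\,d\alpha,$$
and define $A_\delta\nu$ in the same way.

**Ramm's method.** Let $P_\ell$ be the Legendre polynomials. Let $h_\ell$ be the spherical Hankel functions, normalized by $h_\ell(t)\sim e^{it}/t$ as $t\to\infty$. The projection onto spherical harmonics of degree $\ell$, continued to $M$, is
$$\Pi_\ell\phi(\zeta)=\frac{2\ell+1}{4\pi}\int_{S^2}P_\ell(\zeta\cdot\beta)\,\phi(\beta)\,d\beta .\tag{1}$$
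The truncated far and near fields are
$$T_n\phi=\sum_{\ell\le n}\Pi_\ell\phi,\qquad W_n\phi(x)=\sum_{\ell\le n}h_\ell(|x|)\,\Pi_\ell\phi(\hat x).$$
Let $L=|\ln\delta|$, let $N$ be the integer nearest to $L/\ln L$, and let $\mu=e^{-\gamma N}$. For $\theta\in M_\lambda$ and $\nu\in L^2(S^2)$ set
$$\rho_\delta=e_{-\theta}\,(H\nu+W_NA_\delta\nu)-1,\qquad \hat q_\delta=-4\pi\,(T_NA_\delta\nu)(\theta+\lambda).\tag{2}$$
Given a constant $c$, call $(\theta,\nu)$ *admissible* if
$$\|\rho_\delta\|_\Omega+\mu e^{\kappa b}\|\nu\|\le c/|\theta|.\tag{3}$$
Let $\Theta$ be the supremum of $|\theta|$ over admissible pairs. The method takes any admissible pair with $|\theta|\ge\Theta/2$ and returns $\hat q_\delta$.

**Theorem 1** (Ramm [1, Theorem B]). *Put $t_\delta=\dfrac{\gamma}{7b}\dfrac{L}{(\ln L)^2}$. There are $c_0,C,\delta_0>0$, depending only on $a,a_1,b,K$, with the following property. If $c\ge c_0$, $0<\delta<\delta_0$ and $|\lambda|\le2t_\delta$, then $\sqrt2\,t_\delta\le\Theta<\infty$. Moreover, every admissible pair with $|\theta|\ge\Theta/2$ satisfies*
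$$|\hat q_\delta-\tilde q(\lambda)|\le\frac{Cc}{|\theta|},\qquad |\theta|\ge\frac{\gamma}{10b}\,\frac{|\ln\delta|}{(\ln|\ln\delta|)^2}.\tag{4}$$

Ramm states this for $\lambda$ in a fixed ball, with constants uniform under bounds on both $q$ and $\nabla q$. Here the ball grows as $\delta\to0$, and no bound on $\nabla q$ is needed. Three details of the printed statement need comment.

- Formula (2.37) of [1] has no constant in the lower bound for $|\theta|$. The proof there gives $\sqrt2\gamma/(20b)$ [1, (4.39)], which is smaller than our constant, and Ramm's restatement [3, (2.25)] includes a constant. Proposition 6.2 shows that the bound is false in general without one.
- The condition $\theta+\lambda\in M$ is needed to define $\hat q_\delta$. We include it in the supremum, as in [3]. Leaving it out only increases $\Theta$, so (4) covers that reading too.
- Ramm discards the non-real points of $M$ with third coordinate $\pm1$, where angular coordinates fail. Formula (1) makes this unnecessary.

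## 2. Earlier work and what is new

Logarithmic stability at fixed energy is due to Stefanov [4]. Under smoothness assumptions it was sharpened by Hähner and Hohage [5] and by Isaev and Novikov [6]. Hohage and Weidling [7] obtained convergence rates for nonlinear Tikhonov regularization. These papers use complex geometrical optics (CGO) solutions, and their results do not concern the estimator (2).

The only proof of Theorem 1 known to us is Ramm's [1], revised in [2]. It constructs CGO solutions, approximates them by waves $U\nu$, and bounds $\|\nu\|$. A separate estimate, which uses ideas of Sjöstrand, passes from $\Omega$ to the interior. In [2], Ramm calls the bound on $\|\nu\|$ "the difficult part" and says that the proof of the interior estimate "is not simple". Hähner's construction of CGO solutions [8] would shorten the first step but leave the others.

Our main new step is Proposition 4.1, a Carleman inequality for outgoing waves whose only boundary term is the far field. Applied to the residual of a least-squares problem, it gives the approximation and the bound on $\|\nu\|$ together. It also gives the uniformity in $q$.

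| Step in [1] | Replacement here |
|---|---|
| CGO solutions (Lemma 12) | Not needed |
| Density theorem and bounds on $\nu$ (Lemmas 13–16) | Proposition 4.1 and one Euler equation |
| Interior estimate through the Hardy, Bernstein and Caccioppoli inequalities (Lemmas 6, 18–20) | One Fourier series (Lemma 3.2) |
| Truncation errors through Bessel asymptotics (Lemmas 1–3, 7, 11) | One geometric series (Lemma 3.1) |
| Uniformity through a uniqueness theorem and compactness in $q$ (Lemma 17) | Proposition 4.1 and the energy identity |

Sections 3–5 contain the whole proof of Theorem 1 and yield Ramm's Theorem A on the way. Section 6 gives the faster variant and deduces his Theorem C.

Several techniques are borrowed. The shifted lattice in Lemma 3.2 is Hähner's [8]. Splitting a multipole series into low and high degrees is standard; see [1, 5]. Obtaining approximation from a dual inequality is familiar from control theory [9] and quantitative Runge approximation [10]. Combining a Carleman estimate with an energy identity to bound a resolvent follows Burq [11].

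## 3. Two estimates for the free equation

In this section, constants depend only on the radii in the statements.

**Lemma 3.1 (truncation).** *Let $0<s<r<R$ and $n\ge1$. Let $g\in L^2$ vanish outside $B_s$, and let $\phi\in L^2(S^2)$. Put*
$$E=(s/r)^n\|g\|+(Cn)^n\|Fg-\phi\|_{S^2}.$$
*Then*
$$|Gg-W_n\phi|\lesssim E\ \text{ on }B_R\setminus B_r,\qquad |(Fg-T_n\phi)(\zeta)|\lesssim e^{r|\operatorname{Im}\zeta|}E\ \text{ for }\zeta\in M .$$

*Proof.* Let $d_\ell=(2\ell)!/(2^\ell\ell!)=1\cdot3\cdots(2\ell-1)$. Let $m_\ell(y)=(-i)^\ell(2\ell+1)j_\ell(|y|)$, where $j_\ell$ is the spherical Bessel function. We use the following classical formulas [13, §§10.14, 10.49, 10.60]:
$$e^{-i\zeta\cdot y}=\sum_\ell m_\ell(y)P_\ell(\zeta\cdot\hat y),\qquad \frac{e^{i|x-y|}}{|x-y|}=\sum_\ell m_\ell(y)h_\ell(|x|)P_\ell(\hat x\cdot\hat y)\quad(|y|<|x|),\tag{5}$$
$$|m_\ell(y)|\le\frac{|y|^\ell}{d_\ell},\qquad h_\ell(t)=\frac{e^{it}}t\sum_{k=0}^\ell\frac{(2\ell-k)!}{k!\,(\ell-k)!}\Big(\frac i{2t}\Big)^{\ell-k}.$$

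Since $(2\ell-k)!/(\ell-k)!\le2^{\ell-k}d_\ell$, we have $|h_\ell(t)|\le d_\ell\,t^{-\ell-1}e^t$. The polynomial $P_\ell$ has leading coefficient $d_\ell/\ell!$ and all its zeros in $[-1,1]$, so $|P_\ell(z)|\le d_\ell(|z|+1)^\ell/\ell!$. Also $|P_\ell|\le1$ on $[-1,1]$, and $|\zeta\cdot\beta|\le1+|\operatorname{Im}\zeta|$ for $\zeta\in M$, $\beta\in S^2$. Hence, for $r\le|x|\le R$,
$$|h_\ell(|x|)P_\ell(\hat x\cdot\beta)|\lesssim d_\ell r^{-\ell},\qquad |P_\ell(\zeta\cdot\beta)|\lesssim e^{r|\operatorname{Im}\zeta|}\,d_\ell r^{-\ell}.\tag{6}$$

Integrate (5) against $g/4\pi$. This gives $Fg=\sum\Pi_\ell Fg$ and $Gg(x)=\sum h_\ell(|x|)\Pi_\ell Fg(\hat x)$, with
$$\Pi_\ell Fg(\zeta)=\frac1{4\pi}\int m_\ell(y)P_\ell(\zeta\cdot\hat y)g(y)\,dy.\tag{7}$$
Indeed, (7) holds on $S^2$ by orthogonality of spherical harmonics, and polynomials that agree on $S^2$ agree on $M$.

Subtract $W_n\phi$ and $T_n\phi$ from the respective series. Estimate the terms with $\ell>n$ by (7), and those with $\ell\le n$ by (1) applied to $Fg-\phi$. By (6), the two differences are bounded by $C$ and $Ce^{r|\operatorname{Im}\zeta|}$, respectively, times
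$$\|g\|\sum_{\ell>n}(s/r)^\ell+\|Fg-\phi\|_{S^2}\sum_{\ell\le n}(2\ell+1)d_\ell r^{-\ell}.$$
This is $\lesssim E$, because $d_\ell\le(2n)^n$ for $\ell\le n$. ∎

**Lemma 3.2 (Carleman estimate).** *Let $0<r<R$, and let $\theta\in M$ with $\kappa\ge1$. For $v\in H^2(B_R)$,*
$$\|e_\theta v\|_{B_r}\lesssim\kappa^{-1}\|e_\theta(\Delta+1)v\|_{B_R}+\|e_\theta v\|_{B_R\setminus B_r}.$$

*Proof.* Rotate so that $|e_\theta|=e^{\kappa x_1}$. Put $z=e^{\kappa x_1}v$ and $\mathcal D=\Delta-2\kappa\partial_1+\kappa^2+1$, so that $\mathcal Dz=e^{\kappa x_1}(\Delta+1)v$. Take $\chi\in C_c^\infty(B_R)$ with $\chi=1$ on $B_r$. Then
$$\mathcal D(\chi z)=f_0+\operatorname{div}f_1,\qquad f_0=\chi\,\mathcal Dz-(\Delta\chi+2\kappa\,\partial_1\chi)z,\qquad f_1=2z\nabla\chi .$$

Expand in the orthogonal basis $e^{i\xi\cdot x}$ of $L^2((-R,R)^3)$, where $\xi\in\frac\pi R\big(\mathbb Z^3+(\tfrac12,0,0)\big)$. On compactly supported functions, $\partial_j$ multiplies the coefficients by $i\xi_j$. So $\mathcal D$ multiplies them by
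$$p(\xi)=\kappa^2+1-|\xi|^2-2i\kappa\xi_1 .$$
On this lattice $|\operatorname{Im}p|\ge\pi\kappa/R$. If $|\xi|\ge2\kappa$, then also $|\operatorname{Re}p|\ge|\xi|^2/2\ge|\xi|$. Thus $|p(\xi)|\gtrsim\kappa+|\xi|$, and Parseval's identity gives
$$\|\chi z\|\lesssim\kappa^{-1}\|f_0\|+\|f_1\|.$$
The derivatives of $\chi$ vanish on $B_r$, so the lemma follows. ∎

## 4. Approximating an exponential by scattering solutions

Let $f\in L^2$ vanish outside $B_b$. We call $w\in L^2_{\rm loc}$ an *outgoing solution with source $f$* if
$$w=Gg,\qquad g=f-qw.\tag{8}$$
For $\theta\in M$ with $\kappa\ge 1$, put $\varepsilon=\kappa^{-6b\kappa}$.

**Proposition 4.1.** *If (8) holds and $\kappa$ is large, then*
$$\|e_\theta w\|_{B_b}+\Big|\int fe_\theta\Big|\lesssim\kappa^{-1}\Big(\|e_\theta f\|+\varepsilon^{-1}\|Fg\|_{S^2}\Big).$$

*Proof.* Apply Lemma 3.1 with $(s,r,R)=(b,3b,4b)$, $\phi=0$, $\zeta=-\theta$ and $n=\lceil5b\kappa\rceil$. Since $\|g\|\le e^{b\kappa}\|e_\theta g\|$,
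$$\|e_\theta w\|_{B_{4b}\setminus B_{3b}}+\Big|\int ge_\theta\Big|\lesssim(e/3)^{5b\kappa}\|e_\theta g\|+e^{4b\kappa}(Cn)^n\|Fg\|_{S^2}.$$
For large $\kappa$, the first coefficient is at most $\kappa^{-1}$. The second is $\exp(5b\kappa\ln\kappa+O(\kappa))\le\kappa^{-1}\varepsilon^{-1}$. Lemma 3.2 with $(r,R)=(3b,4b)$ and $v=w$ now gives
$$\|e_\theta w\|_{B_b}+\Big|\int ge_\theta\Big|\lesssim\kappa^{-1}\Big(\|e_\theta g\|+\varepsilon^{-1}\|Fg\|_{S^2}\Big).$$
On the right, $\|e_\theta g\|\le\|e_\theta f\|+K\|e_\theta w\|_{B_b}$, and for large $\kappa$ the last term is absorbed into the left side. Finally, $|\int fe_\theta|\le|\int ge_\theta|+C\|e_\theta w\|_{B_b}$. ∎

**Corollary 4.2.** *Each source $f$ has a unique outgoing solution, and $\|w\|_{B_b}\lesssim\|f\|$. Moreover, $\|U\nu\|_{B_b}\lesssim\|\nu\|$ and*
$$\int fu_\alpha=4\pi Fg(-\alpha).\tag{9}$$

*Proof.* Suppose (8) holds. Proposition 4.1 with one fixed $\theta$ gives $\|w\|_{B_b}\lesssim\|f\|+\|Fg\|_{S^2}$. Since $\frac{\sin|x|}{|x|}=\frac1{4\pi}\int_{S^2}e^{i\beta\cdot x}d\beta$ and $q$ is real,
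$$\|Fg\|_{S^2}^2=\operatorname{Im}\int\bar g\,Gg=\operatorname{Im}\int\bar fw\le\|f\|\,\|w\|_{B_b}.$$
Hence $\|w\|_{B_b}\lesssim\|f\|$. In particular, $w\mapsto w+G(qw)$ is injective on $L^2(B_b)$. It is therefore bijective by the Fredholm alternative, which proves existence.

The source $f=-qe_\alpha$ gives $w=u_\alpha-e_\alpha$. So $\|u_\alpha\|_{B_b}\lesssim1$, and the bound on $U$ follows. Finally, the kernel of $G$ is symmetric, so
$$\int fu_\alpha=\int(g+qGg)u_\alpha=\int g\,\big(u_\alpha+G(qu_\alpha)\big)=\int ge_\alpha .\qquad∎$$

Define the exact counterpart of $\rho_\delta$ by
$$\rho=e_{-\theta}\,U\nu-1 .$$

**Proposition 4.3.** *For every $\theta\in M$ with $\kappa$ large, there is $\nu\in L^2(S^2)$ with*
$$\|\rho\|_{B_b}+\varepsilon\|\nu\|\lesssim\kappa^{-1}.$$

*Proof.* Let $\nu$ minimize the coercive quadratic functional $J=\|\rho\|_{B_b}^2+\varepsilon^2\|\nu\|^2$. Take the source $f=e_{-\theta}\,\bar\rho\,\mathbf 1_{B_b}$ in (8). The Euler equation for $J$ is
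$$\int fu_\alpha=-\varepsilon^2\,\overline{\nu(\alpha)}.$$
By (9), this gives $4\pi\|Fg\|_{S^2}=\varepsilon^2\|\nu\|$.

Multiplying the Euler equation by $\nu(\alpha)$ and integrating gives $\int_{B_b}\bar\rho(1+\rho)=-\varepsilon^2\|\nu\|^2$. In other words, $J=-\int fe_\theta$. Proposition 4.1 now yields
$$J\lesssim\kappa^{-1}\big(\|\rho\|_{B_b}+\varepsilon\|\nu\|\big)\lesssim\kappa^{-1}\sqrt J .\qquad∎$$

## 5. Proof of Theorem 1

In Steps 1 and 2, let $\theta\in M_\lambda$ with $\kappa$ large, and let $\nu\in L^2(S^2)$ be arbitrary.

**Step 1: exact data.** The function $v=U\nu-e_\theta$ satisfies $e_{-\theta}v=\rho$ and $e_{-\theta}(\Delta+1)v=q(1+\rho)$. Lemma 3.2, with $-\theta$ and radii $(a_1,b)$, gives
$$\|\rho\|_{B_{a_1}}\lesssim\kappa^{-1}\|q(1+\rho)\|+\|\rho\|_\Omega .$$
Absorbing the term containing $q\rho$, we get
$$\|\rho\|_{B_{a_1}}\lesssim\kappa^{-1}+\|\rho\|_\Omega.\tag{10}$$
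Put $\hat q=-4\pi(A\nu)(\theta+\lambda)=\int e^{-i\lambda\cdot x}q\,(1+\rho)\,dx$. By (10),
$$|\hat q-\tilde q(\lambda)|\lesssim\kappa^{-1}+\|\rho\|_\Omega.\tag{11}$$
Together with Proposition 4.3, this is Ramm's Theorem A.

**Step 2: noise.** Apply Lemma 3.1 with radii $(a,a_1,b)$, $n=N$, $g=-qU\nu$, $\phi=A_\delta\nu$ and $\zeta=\theta+\lambda$. Here $Gg=U\nu-H\nu$, $Fg=A\nu$ and $\|Fg-\phi\|_{S^2}\le4\pi\delta\|\nu\|$. Hence, for any truncation order $N\ge1$ in (2),
$$\|\rho_\delta-\rho\|_\Omega+|\hat q_\delta-\hat q|\lesssim e^{\kappa b}\Big(e^{-\gamma N}\|U\nu\|_{B_a}+(CN)^N\delta\,\|\nu\|\Big).\tag{12}$$
For Ramm's choice $N=L/\ln L+O(1)$, we have $N\ln N=L-N\ln\ln L+O(\ln L)$. Therefore $(CN)^N\delta=(C/\ln L)^NL^{O(1)}\le\mu$ for small $\delta$. By Corollary 4.2,
$$\|\rho_\delta-\rho\|_\Omega+|\hat q_\delta-\hat q|\lesssim\mu e^{\kappa b}\|\nu\|.\tag{13}$$

**Step 3: the size of $\Theta$.** Let $\kappa=t_\delta$ and $|\lambda|\le2\kappa$. Choose orthonormal $\omega_1,\omega_2\in\mathbb R^3$ orthogonal to $\lambda$, and put
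$$\theta=-\tfrac12\lambda+\sqrt{1+\kappa^2-\tfrac14|\lambda|^2}\;\omega_1+i\kappa\,\omega_2\in M_\lambda.\tag{14}$$
We have $b\kappa+6b\kappa\ln\kappa=(\tfrac67+o(1))\gamma N$. So $\mu e^{\kappa b}\le\varepsilon$ for small $\delta$. With $\nu$ from Proposition 4.3, inequality (13) gives
$$\|\rho_\delta\|_\Omega+\mu e^{\kappa b}\|\nu\|\lesssim\|\rho\|_\Omega+\varepsilon\|\nu\|\lesssim1/|\theta| .$$
Thus this pair is admissible for all $c\ge c_0$, with a suitable $c_0\ge1$. It follows that $\Theta\ge\sqrt2\,t_\delta$.

For fixed data, the operator $H+W_NA_\delta$ from $L^2(S^2)$ to $L^2(\Omega)$ has a finite norm $C_\delta$. By (2) and (3), every admissible pair satisfies
$$\|1\|_\Omega\le\|\rho_\delta\|_\Omega+C_\delta e^{\kappa b}\|\nu\|\le(1+C_\delta/\mu)\,c/|\theta|.$$
Hence $\Theta<\infty$.

**Step 4: the error.** Take any admissible pair with $|\theta|\ge\Theta/2$. Then $|\theta|\ge t_\delta/\sqrt2$, which gives the second inequality in (4) because $7\sqrt2<10$. In particular, $\kappa$ is large. By (11), (13) and (3),
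$$|\hat q_\delta-\tilde q(\lambda)|\lesssim\kappa^{-1}+\|\rho_\delta\|_\Omega+\mu e^{\kappa b}\|\nu\|\lesssim c/|\theta| .\qquad∎$$

## 6. Two complements

Neither result below is needed for Theorem 1.

### A faster method

Ramm's Theorem C gives the better rate $\ln L/L$ for the difference of two potentials, but provides no algorithm with that rate. A linear least-squares version of (2) attains it, and requires knowledge of neither $K$ nor $c$.

**Theorem 6.1.** *Let*
$$N=\Big\lfloor\frac L{2\ln L}\Big\rfloor,\qquad\kappa=\frac{\min(1,\gamma)}{15b}\,\frac L{\ln L},\qquad\varepsilon=\kappa^{-6b\kappa}.$$
*For $|\lambda|\le2\kappa$, take $\theta$ from (14), and define $\rho_\delta,\hat q_\delta$ by (2) with this $N$. Let $\nu$ minimize $\|\rho_\delta\|_\Omega^2+\varepsilon^2\|\nu\|^2$. Then, for small $\delta$,*
$$|\hat q_\delta-\tilde q(\lambda)|\lesssim\frac{\ln|\ln\delta|}{|\ln\delta|}.$$

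*Proof.* For small $\delta$, the parameters satisfy
$$e^{2\kappa b-\gamma N}\le\kappa^{-1},\qquad (CN)^N\le L^N\le\delta^{-1/2},\qquad e^{\kappa b}\delta^{1/2}\le\varepsilon .$$
By (10), $\|U\nu\|_{B_a}\lesssim e^{\kappa b}(1+\|\rho\|_\Omega)$. So (12) gives, for every $\nu$,
$$\|\rho_\delta-\rho\|_\Omega+|\hat q_\delta-\hat q|\lesssim\kappa^{-1}(1+\|\rho\|_\Omega)+\varepsilon\|\nu\|.\tag{15}$$
Applied to the density from Proposition 4.3, this shows that the minimum is $\lesssim\kappa^{-2}$. For the minimizer, (15) then gives $\|\rho\|_\Omega\lesssim\kappa^{-1}(1+\|\rho\|_\Omega)$, so $\|\rho\|_\Omega\lesssim\kappa^{-1}$. Now (11) and (15) give $|\hat q_\delta-\tilde q(\lambda)|\lesssim\kappa^{-1}$. ∎

If the amplitudes of $q_1$ and $q_2$ differ by at most $\delta$, then the first amplitude is valid data for both potentials. Hence $|\tilde q_1(\lambda)-\tilde q_2(\lambda)|\lesssim\ln L/L$ for $|\lambda|\le2\kappa$. This is Ramm's Theorem C.

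### The lower bound in (4) needs a constant

We return to the parameters of Section 1.

**Proposition 6.2.** *Let $q=0$ and $A_\delta=0$, and fix $c$. There is $C'$, depending only on $a_1$ and $b$, such that for all sufficiently small $\delta$ (depending also on $c$), every admissible pair satisfies*
$$|\theta|\le C'\gamma\,L/(\ln L)^2 .$$

So the order of $|\theta|$ in (4) is sharp. Since $\gamma\to0$ as $a\uparrow a_1$, the constant in that bound cannot in general be replaced by 1.

*Proof.* We may assume that $\kappa$ is large in terms of $c,a_1,b$. Rotate so that $|e_\theta|=e^{\kappa x_1}$, and let $\Omega_\pm=\{x\in B_b:\pm x_1>a_1\}\subset\Omega$. Since $H\nu=e_\theta(1+\rho_\delta)$, condition (3) gives
$$\|H\nu\|_{\Omega_+}\gtrsim e^{\kappa a_1},\qquad\|H\nu\|_{\Omega_-}\lesssim e^{-\kappa a_1},\qquad\|\nu\|\le e^{\gamma N}.$$

There is $D=D(a_1,b)>1$ such that $\|p\|_{\Omega_+}\le D^n\|p\|_{\Omega_-}$ for every polynomial $p$ of degree less than $n$. To see this, expand $p$ in products of Legendre polynomials on a cube inside $\Omega_-$, and use $|P_\ell(z)|\le(2|z|+2)^\ell$.

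Take $n=\lfloor\kappa a_1/\ln D\rfloor$, and let $p$ be the Taylor polynomial of $H\nu$ at $0$ of degree $n-1$. On $B_b$ we have $|H\nu-p|\le\eta$, where $\eta=\sqrt{4\pi}\,\|\nu\|\,b^n/n!$. Therefore
$$e^{\kappa a_1}\lesssim D^n(e^{-\kappa a_1}+\eta)\le1+e^{\kappa a_1}\eta .$$
Thus $\eta\gtrsim1$, and so $n!/b^n\lesssim e^{\gamma N}$. For large $\kappa$, this implies $\kappa\ln\kappa\le2\gamma N\ln D/a_1$. Since $N\sim L/\ln L$, the proposition follows. ∎
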